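\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[The K\"ahler package for combinatorial projective bundles]{A short proof of the K\"ahler package for combinatorial projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Larson and Partida that the projective bundle ring of a matroid over a projective simplicial toric variety satisfies the Hard Lefschetz theorem and the Hodge--Riemann relations. The proof is an induction on dimension based on the greedy algorithm. The only Hodge theory it uses is that of projective simplicial toric varieties.
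\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{E}$ be a toric vector bundle on a projective simplicial toric variety, and suppose that it is generated by $N$ sections which are eigenvectors for the torus. These sections determine $N$ characters, and their linear dependencies at a general point determine a matroid. The Chow ring of the projectivization of $\mathcal{E}$ can be computed from the characters and the matroid alone, by a formula which makes sense for every matroid. Larson and Partida \cite{LP} showed that the resulting ring always behaves like the cohomology ring of a complex projective manifold. The purpose of this paper is to give a short and elementary proof of their theorem.

Let $\Sigma$ be a rational projective simplicial fan in $\R^m$, possibly with a lineality space, whose toric variety has dimension $n$. Its real Chow ring $A(\Sigma)$ is the ring of continuous piecewise polynomial functions on $\Sigma$ modulo the ideal generated by the linear functions. We write $\deg_\Sigma \colon A^n(\Sigma) \to \R$ for the degree map. The ample cone $\K(\Sigma) \subset A^1(\Sigma)$ consists of the classes of strictly convex piecewise linear functions.

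Let $\M$ be a matroid of rank $r \ge 1$ on $[N] = \{1, \dotsc, N\}$, and let $t_1, \dotsc, t_N$ be integral linear forms on $\R^m$. The \emph{weight} of a basis $I$ of $\M$ is the linear form $t_I = \sum_{i \in I} t_i$. We say that $\Sigma$ is \emph{adapted} to $\M$ if, for each maximal cone $\sigma$, some basis $I_\sigma$ has minimal weight at every point of $\sigma$. In the notation of \cite{LP}, we have $t_i = \varphi^*(\mathbf{e}_i)$, and this is the condition that $\Sigma$ refines the inner normal fan of $\varphi^*(P(\M))$. All bases $I$ of minimal weight at a point $v$ give the same multiset $\{t_i(v)\}_{i \in I}$. So if $\Sigma$ is adapted to $\M$, there are continuous piecewise polynomials $c_1, \dotsc, c_r$ such that
$$p_\M(\zeta) := \zeta^r + c_1 \zeta^{r-1} + \dotsb + c_r \quad \text{equals} \quad \prod_{i \in I_\sigma} (\zeta + t_i) \quad \text{on each } \sigma.$$
Set
$$B = B(\Sigma, \M) = A(\Sigma)[\zeta]/(p_\M(\zeta)), \qquad d = n + r - 1.$$
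This graded ring is free over $A(\Sigma)$ with basis $1, \zeta, \dotsc, \zeta^{r-1}$. Define $\deg_B \colon B^d \to \R$ by $\deg_B(a \zeta^{r-1}) = \deg_\Sigma(a)$ for $a \in A^n(\Sigma)$. For $\ell \in B^1$ and $0 \le k \le d/2$, consider the quadratic form
$$Q^k_\ell(y) = (-1)^k \deg_B(\ell^{d - 2k} y^2), \qquad y \in B^k.$$
The ring $B$ has the \emph{K\"ahler package} with respect to a cone in $B^1$ if the following hold for every $\ell$ in the cone and every $0 \le k \le d/2$.
\begin{enumerate}
\item (Poincar\'e duality) The pairing $B^k \times B^{d-k} \to \R$ given by $\deg_B$ is perfect.
\item (Hard Lefschetz) Multiplication by $\ell^{d-2k}$ is an isomorphism $B^k \to B^{d-k}$.
\item (Hodge--Riemann) The form $Q^k_\ell$ is positive definite on the space of \emph{primitive} classes, that is, on the kernel of $\ell^{d-2k+1}$ in $B^k$.
\end{enumerate}
We use the same terms for other graded algebras with a degree map.

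\begin{theorem}[{\cite[Theorem 1.4]{LP}}]\label{thm:main}
If $\Sigma$ is adapted to $\M$, then $B(\Sigma, \M)$ has the K\"ahler package with respect to the interior of the cone generated by $\K(\Sigma)$ and $\zeta$.
\end{theorem}

Larson and Partida deduce new cases of the standard conjecture of Hodge type from this result. For later applications, see \cite{LS, NW, Li}.

The proof in \cite{LP}, which is the only earlier one we know, embeds $B$ in the Chow ring of a fan supported on the product of $\R^m$ with the Bergman fan of $\M$. The embedding rests on an identity \cite[Theorem 2.6]{LP} which is proved by a long cancellation argument with the cones of the bipermutohedral fan. The theorem then follows from three substantial results: the K\"ahler package for matroids \cite{AHK}, its independence of the fan structure \cite{ADH}, and a consequence of the decomposition theorem for Lefschetz modules \cite{AHL}. Our proof needs neither the identity nor any of these three results.

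\medskip

The idea comes from the realizable case. On the projectivization of $\mathcal{E}$, the section labeled by a non-loop $e$ cuts out a divisor of class $\zeta$. Once the fan is fine enough, this divisor consists of the projective bundle of the contraction $\M/e$ together with preimages of toric divisors. For an arbitrary matroid, the greedy algorithm gives the same decomposition of the class $\zeta$ (Lemma~\ref{lem:contract}). Each component corresponds to a ring of the same kind as $B$ with $d$ replaced by $d-1$, so the Hodge--Riemann relations for these rings imply Hard Lefschetz for $B$. A fine enough fan can be reached by subdividing $2$-dimensional cones, and a signature argument undoes these subdivisions one at a time.

Much of the framework is borrowed. The passage from Hodge--Riemann on divisors to Hard Lefschetz is McMullen's \cite{McM}; it also underlies \cite{AHK} and Backman's recent proof of the K\"ahler package for matroids \cite{Bac}. The degeneration to a trivial bundle is \cite[Remark 3.5]{LP}, and twisting is used similarly in \cite{RT}. Linear factors of $p_\M$ coming from nested greedy bases appear in \cite[Appendix III]{BEST}. Subdivisions of $2$-dimensional cones are used in \cite{DCP} and \cite[Section 5]{ADH}, and our treatment of them is modeled on the study of semismall maps in \cite{dCM}. Our contribution is the observation that contraction closes the induction within the class of rings $B(\Sigma, \M)$, together with the descent argument of Proposition~\ref{prop:descent}. The same proof handles several bundles over a Lefschetz fan (Theorem~\ref{thm:multi}).

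\section{Fans and a factorization}

In this section, we recall what we need about fans, and we describe the behavior of $p_\M$ under passing to a star and under contraction.

\subsection{Fans and edge subdivisions}\label{ssec:fans}

Our Hodge-theoretic input is the following classical theorem.

\begin{theorem}[\cite{Sta, McM}; see also \cite{FK}]\label{thm:toric}
For every projective simplicial fan $\Sigma$, the ring $A(\Sigma)$ has the K\"ahler package with respect to $\K(\Sigma)$.
\end{theorem}

Restricting all functions to a rational complement of the lineality space does not change $A(\Sigma)$, $\K(\Sigma)$, or the classes $c_i$, and the restricted fan is still adapted to $\M$. We may therefore assume that $\Sigma$ is pointed, and we do so whenever we speak of its rays.

The next facts are standard; see \cite{Bri, FK} and \cite[Chapter 5]{Ful}. Choose a generator $u_\rho$ of each ray $\rho$. Let $x_\rho$ be the piecewise linear function which is $1$ at $u_\rho$ and $0$ on the other rays. The $x_\rho$ generate $A(\Sigma)$, and a piecewise linear function $f$ equals $\sum_\rho f(u_\rho) x_\rho$. Every ample class can be written as $\sum_\rho a_\rho x_\rho$ with all $a_\rho > 0$.

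The \emph{star} of a cone $\tau$ is the fan $\Sigma_\tau$ with cones $\sigma + \spn \tau$ for $\sigma \supseteq \tau$. It is projective and simplicial, with lineality space $\spn \tau$. Extending polynomials from $\sigma$ to $\sigma + \spn \tau$ defines a surjective ring homomorphism $A(\Sigma) \to A(\Sigma_\tau)$, written $a \mapsto a|_\tau$, which takes ample classes to ample classes. If $x_\tau$ is the product of the $x_\rho$ over the rays of $\tau$, then there is a constant $\kappa_\tau > 0$ with
\begin{equation}\label{eq:star}
\deg_\Sigma(x_\tau a) = \kappa_\tau \deg_{\Sigma_\tau}(a|_\tau) \quad \text{for all } a \in A^{n - \dim \tau}(\Sigma).
\end{equation}
Finally, pullback to a simplicial subdivision preserves degrees. By Poincar\'e duality it is injective, and we treat it as an inclusion.

\medskip

Let $\tau$ be a $2$-dimensional cone, and let $\rho_0$ be a rational ray through its relative interior. Scale the generators $u_1, u_2$ of the rays of $\tau$ so that $u_1 + u_2$ generates $\rho_0$, and let $x_1, x_2$ be the corresponding functions. The \emph{edge subdivision} $\Sigma'$ of $\Sigma$ at $\rho_0$ is the simplicial fan obtained by cutting each cone containing $\tau$ in two along $x_1 = x_2$. The function attached to the new ray is $x = \min(x_1, x_2)$.

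\begin{lemma}\label{lem:edge}
With this notation, the following hold.
\begin{enumerate}
\item If $h \in \K(\Sigma)$, then $h - \varepsilon x \in \K(\Sigma')$ for all small $\varepsilon > 0$. In particular, $\Sigma'$ is projective.
\item $A(\Sigma') = A(\Sigma) + x A(\Sigma)$.
\item For $a \in A^{n-1}(\Sigma)$ and $b \in A^{n-2}(\Sigma)$, we have
$$\deg_{\Sigma'}(xa) = 0, \qquad \deg_{\Sigma'}(x^2 b) = -\kappa_\tau \deg_{\Sigma_\tau}(b|_\tau).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Across a wall of $\Sigma'$ contained in a wall of $\Sigma$, the function $h$ is strictly convex. Across any other wall, $h$ is linear and $-x$ is strictly convex. This proves (1).

The functions attached to the rays of $\Sigma'$ are $x$, $x_1 - x$, $x_2 - x$, and the remaining $x_\rho$. They generate $A(\Sigma')$, so (2) follows from the identity $(x_1 - x)(x_2 - x) = 0$.

Each cone of the star of $\rho_0$ in $\Sigma'$ lies in a cone of $\Sigma_\tau$, so the restriction of $A(\Sigma)$ to this star factors through $A(\Sigma_\tau)$. As $A^{n-1}(\Sigma_\tau) = 0$, equation \eqref{eq:star} gives $\deg_{\Sigma'}(xa) = 0$. The last formula now follows from $x^2 = (x_1 + x_2)x - x_1 x_2$ and \eqref{eq:star}.
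\end{proof}

We say that a fan is \emph{sorted} if, on each of its cones, every difference $t_i - t_j$ is either everywhere nonnegative or everywhere nonpositive.

\begin{lemma}\label{lem:sort}
A finite sequence of edge subdivisions turns $\Sigma$ into a sorted fan.
\end{lemma}

\begin{proof}
Let $f = t_i - t_j$. Call a $2$-dimensional cone \emph{bad} if $f$ is positive on one of its rays and negative on the other. Subdivide a bad cone at the ray where $f$ vanishes. Every new $2$-dimensional cone contains that ray, so the number of bad cones drops by one. Any two rays of a simplicial cone span a face, so when no bad cone remains, $f$ does not change sign on any cone. Further subdivision preserves this property, and we can treat the pairs $i, j$ in turn.
\end{proof}

\subsection{Stars and contractions}

Assume that $\Sigma$ is adapted to $\M$. The forms $t_1, \dotsc, t_N$ stay fixed throughout. Every subdivision of $\Sigma$ is adapted to $\M$, with the same $p_\M$.

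Given a cone $\tau$, choose a point $v$ in its relative interior. The bases of minimal weight at $v$ are the vertices of a face of the matroid polytope, so they are the bases of a matroid $\M_\tau$ of rank $r$.

\begin{lemma}\label{lem:star}
The fan $\Sigma_\tau$ is adapted to $\M_\tau$, and $p_\M|_\tau = p_{\M_\tau}$.
\end{lemma}

\begin{proof}
Let $\sigma \supseteq \tau$ be a maximal cone. Then $I_\sigma$ is a basis of $\M_\tau$. If $I$ is any basis of $\M_\tau$, then $t_I - t_{I_\sigma}$ is nonnegative on $\sigma$ and vanishes at $v$, so it vanishes on $\spn \tau$. It is therefore nonnegative on $\sigma + \spn \tau$, and we may use the basis $I_\sigma$ for this cone.
\end{proof}

The next lemma is the heart of the proof. For a non-loop $e$ of $\M$, we regard $\M/e$ as a matroid of rank $r-1$ on $[N]$ in which $e$ is a loop. If $r = 1$, we set $p_{\M/e} = 1$.

\begin{lemma}\label{lem:contract}
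Suppose that $\Sigma$ is sorted, and let $e$ be a non-loop of $\M$. Then $\Sigma$ is adapted to $\M/e$, and there is a piecewise linear function $\lambda$ on $\Sigma$ such that
$$p_\M(\zeta) = (\zeta + \lambda)\, p_{\M/e}(\zeta) \qquad \text{and} \qquad \lambda \le t_e.$$
\end{lemma}

\begin{proof}
Fix a maximal cone $\sigma$, and choose a total order $\prec$ on $[N]$ such that $t_i \le t_j$ on $\sigma$ whenever $i \prec j$. Let $\cl$ be the closure operator of $\M$. By the greedy algorithm \cite[Section 1.8]{Oxl}, the sets
$$I = \{i : i \notin \cl\{j : j \prec i\}\}, \qquad I' = \{i : i \notin \cl(\{j : j \prec i\} \cup \{e\})\}$$
are bases of $\M$ and $\M/e$, respectively, of minimal weight at every point of $\sigma$. In particular, $\Sigma$ is adapted to $\M/e$. Clearly $I' \subset I$, so $I = I' \cup \{g\}$ for a single element $g$. The two defining conditions agree when $i \succ e$, so $g \preceq e$. Hence $p_\M = (\zeta + t_g) p_{\M/e}$ and $t_g \le t_e$ on $\sigma$. The forms $t_g$ glue to a continuous function $\lambda$, namely $c_1(\M) - c_1(\M/e)$.
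\end{proof}

\section{Proof of the main theorem}

We begin with some linear algebra for projective bundle rings, and then carry out the induction.

\subsection{Projective bundle rings}\label{ssec:rings}

The first two lemmas below are \cite[Proposition 3.1 and Remark 3.5]{LP}. They hold for arbitrary classes $c_i \in A^i(\Sigma)$, and we include their short proofs.

\begin{lemma}\label{lem:PD}
The ring $B$ satisfies Poincar\'e duality.
\end{lemma}

\begin{proof}
Let $y = a_0 + a_1 \zeta + \dotsb + a_j \zeta^j$ be homogeneous, with $j < r$ and $a_j \ne 0$. Choose a homogeneous $b \in A(\Sigma)$ with $\deg_\Sigma(a_j b) = 1$. Then $\deg_B(y b \zeta^{r-1-j}) = 1$.
\end{proof}

We say that $\ell \in B^1$ \emph{polarizes} $B$ if it satisfies Hard Lefschetz and the Hodge--Riemann relations. By Poincar\'e duality, the radical of $Q^k_\ell$ is the kernel of $\ell^{d-2k}$ in $B^k$, so Hard Lefschetz says that all the $Q^k_\ell$ are nondegenerate. In that case, the Lefschetz decomposition shows that $\ell$ polarizes $B$ if and only if
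\begin{equation}\label{eq:signature}
\operatorname{signature}(Q^k_\ell) = \sum_{i=0}^k (-1)^{k-i} (\dim B^i - \dim B^{i-1}) \quad \text{for all } 0 \le k \le d/2.
\end{equation}
So polarizing is an open condition. Moreover, in a connected family of classes which all satisfy Hard Lefschetz, if one class polarizes, then they all do.

\begin{lemma}\label{lem:large}
If $h \in \K(\Sigma)$, then $sh + \zeta$ polarizes $B$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
Let $B_\varepsilon$ be the ring defined like $B$ using the classes $\varepsilon^i c_i$. In the basis $1, \zeta, \dotsc, \zeta^{r-1}$, its multiplication depends continuously on $\varepsilon$. The ring $B_0$ is the Chow ring of the product of the toric variety of $\Sigma$ with $\mathbb{P}^{r-1}$, so $h + \zeta$ polarizes it by Theorem~\ref{thm:toric}. Hence $h + \zeta$ polarizes $B_\varepsilon$ for small $\varepsilon > 0$. Multiplying $A^i(\Sigma)$ by $\varepsilon^{-i}$ and fixing $\zeta$ gives an isomorphism $B_\varepsilon \to B$. It scales degrees by a positive number and sends $h + \zeta$ to $\varepsilon^{-1} h + \zeta$.
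\end{proof}

We also use the familiar description of how a signature changes at a degenerate form; compare the crossing forms of \cite{RS}.

\begin{lemma}\label{lem:crossing}
Let $Q_s$ be a family of quadratic forms on a finite-dimensional real vector space, depending polynomially on $s$. Suppose that $\frac{d}{ds} Q_s|_{s = s_0}$ is positive definite on the radical $R$ of $Q_{s_0}$. Then the signature of $Q_s$ increases by $2 \dim R$ as $s$ passes from just below $s_0$ to just above $s_0$.
\end{lemma}

\begin{proof}
Choose bases of a complement of $R$ and of $R$. The matrix of $Q_{s_0 + u}$ is
$$\begin{pmatrix} P + O(u) & O(u) \\ O(u) & uD + O(u^2) \end{pmatrix},$$
with $P$ invertible and $D$ positive definite. Multiply the basis of $R$ by $|u|^{-1/2}$. As $u \to 0^{\pm}$, the matrix then converges to the invertible block diagonal matrix with blocks $P$ and $\pm D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

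The cone in the theorem is $\K(\Sigma) + \R_{>0} \zeta$. By Lemma~\ref{lem:PD} and scaling, we must show that $h + \zeta$ polarizes $B$ for every $h \in \K(\Sigma)$. We use induction on $d$, for all fans, matroids, and linear forms at once. If $d = 0$, then $B = \R$ and there is nothing to prove. \emph{Until the end of the proof, we fix $d > 0$ and assume the theorem for all smaller values of $d$.} We also assume that $\Sigma$ is pointed.

For a cone $\tau$, set $B_\tau = B(\Sigma_\tau, \M_\tau)$, a ring of top degree $d - \dim \tau$. By Lemma~\ref{lem:star}, restriction extends to a surjection $B \to B_\tau$ fixing $\zeta$. Applying \eqref{eq:star} to the coefficient of $\zeta^{r-1}$ gives
\begin{equation}\label{eq:starB}
\deg_B(x_\tau z) = \kappa_\tau \deg_{B_\tau}(z|_\tau) \quad \text{for all } z \in B^{d - \dim \tau}.
\end{equation}
If $\tau \ne 0$ and $h \in \K(\Sigma)$, then $(h + \zeta)|_\tau$ polarizes $B_\tau$ by induction.

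\begin{lemma}\label{lem:kernel}
Let $\ell = h + \zeta$ with $h \in \K(\Sigma)$, and let $k \le d/2$. Suppose that $y \in B^k$ is nonzero and $\ell^{d-2k} y = 0$, so that $2k < d$. Define a linear function $q$ on $B^1$ by
$$q(D) = (-1)^k \deg_B(D \ell^{d-2k-1} y^2).$$
Then $q(x_\rho) \ge 0$ for every ray $\rho$, and $q(h) > 0$.
\end{lemma}

\begin{proof}
The ring $B_\rho$ has top degree $d - 1$, so $y|_\rho$ is primitive. By \eqref{eq:starB} and the Hodge--Riemann relations for $B_\rho$, we have $q(x_\rho) \ge 0$, with equality only if $y|_\rho = 0$. In the case of equality, $x_\rho y = 0$ by \eqref{eq:starB} and Poincar\'e duality.

Since $h$ is a combination of all the $x_\rho$ with positive coefficients, $q(h) \ge 0$. Suppose that $q(h) = 0$. Then every $x_\rho$ annihilates $y$, and hence annihilates each coefficient of $y$ in the basis $1, \zeta, \dotsc, \zeta^{r-1}$. By Poincar\'e duality for $A(\Sigma)$, these coefficients lie in $A^n(\Sigma)$. Thus $k \ge n$ and $y = a \zeta^{k-n}$ for some nonzero $a \in A^n(\Sigma)$. As $ha = 0$, we get
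$$\ell^{d-2k} y = a \zeta^{d - k - n} = a \zeta^{r-1-k} \ne 0,$$
a contradiction.
\end{proof}

\begin{proposition}\label{prop:sorted}
If $\Sigma$ is sorted, then Theorem~\ref{thm:main} holds for $B(\Sigma, \M)$.
\end{proposition}

\begin{proof}
The set $\K(\Sigma) + \zeta$ is connected, and it contains a polarizing class by Lemma~\ref{lem:large}. So it is enough to prove Hard Lefschetz for each $\ell = h + \zeta$ in this set. Suppose that it fails, and take $y$ and $q$ as in Lemma~\ref{lem:kernel}. Note that $q(\ell) = 0$.

Choose a non-loop $e$, and let $\lambda$ be as in Lemma~\ref{lem:contract}. The linear form $t_e$ has class zero, so
\begin{equation}\label{eq:key}
0 = q(\ell) = q(h) + q(t_e - \lambda) + q(\zeta + \lambda).
\end{equation}
The first term is positive by Lemma~\ref{lem:kernel}. The second is nonnegative by the same lemma, because the nonnegative function $t_e - \lambda$ is a nonnegative combination of the $x_\rho$. To reach a contradiction, we show that the third term is nonnegative.

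If $r = 1$, then $\zeta + \lambda = 0$ in $B$. Otherwise, let $C = B(\Sigma, \M/e)$, which has top degree $d-1$. The factorization $p_\M = (\zeta + \lambda) p_{\M/e}$ gives a quotient map $B \to C$, written $z \mapsto \bar{z}$. The product $(\zeta + \lambda) z$ depends only on $\bar z$, so to compute it we may replace $z$ by a polynomial of degree at most $r - 2$ in $\zeta$. Comparing leading coefficients gives
$$\deg_B((\zeta + \lambda) z) = \deg_C(\bar{z}) \quad \text{for all } z \in B^{d-1}.$$
By induction, $\bar\ell = h + \zeta$ polarizes $C$, and $\bar y$ is primitive. Therefore
\[q(\zeta + \lambda) = (-1)^k \deg_C(\bar\ell^{\,d-1-2k} \bar y^2) \ge 0. \qedhere\]
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\Sigma'$ be an edge subdivision of $\Sigma$. If Theorem~\ref{thm:main} holds for $B' = B(\Sigma', \M)$, then it holds for $B = B(\Sigma, \M)$.
\end{proposition}

\begin{proof}
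Let $\tau$ and $x$ be as in Lemma~\ref{lem:edge}. Applying that lemma to the coefficients of the powers of $\zeta$, we see that $B' = B + xB$, and that
\begin{equation}\label{eq:orthogonal}
\deg_{B'}\big((y + xz)(y' + xz')\big) = \deg_B(yy') - \kappa_\tau \deg_{B_\tau}\big((zz')|_\tau\big)
\end{equation}
whenever $y, z, y', z' \in B$ are homogeneous of degrees $k$, $k-1$, $d-k$, $d-k-1$.

We first claim that \emph{if $\ell = h + \zeta$, with $h \in \K(\Sigma)$, satisfies Hard Lefschetz on $B$, then it polarizes $B$.} Suppose that $\ell^{d-2k}(y + xz) = 0$, where $y \in B^k$, $z \in B^{k-1}$, and $k \le d/2$. Pairing with $B^k$ and using \eqref{eq:orthogonal}, we get $\ell^{d-2k} y = 0$, so $y = 0$. Pairing with $xB^{k-1}$, we get $(\ell^{d-2k} z)|_\tau = 0$. Since $d - 2k = (d-2) - 2(k-1)$, Hard Lefschetz for $B_\tau$ gives $z|_\tau = 0$. Then $xz$ pairs to zero with all of $B'$ by \eqref{eq:orthogonal}, so $xz = 0$. Thus $\ell$ satisfies Hard Lefschetz on $B'$.

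By Lemma~\ref{lem:edge}(1) and our hypothesis, $\ell - \varepsilon x$ polarizes $B'$ for all small $\varepsilon > 0$. As Hard Lefschetz also holds at $\varepsilon = 0$, the class $\ell$ polarizes $B'$. The inclusion $B \subset B'$ preserves degrees and takes primitive classes to primitive classes, so $\ell$ polarizes $B$. This proves the claim.

Now fix $h \in \K(\Sigma)$, and set $\ell_s = sh + \zeta$ for $s > 0$. The determinant of each form $Q^k_{\ell_s}$ on $B^k$ is a polynomial in $s$, and it is nonzero by Lemma~\ref{lem:large}. So $\ell_s$ satisfies Hard Lefschetz for all but finitely many $s$. By the claim and \eqref{eq:signature}, the signature of $Q^k_{\ell_s}$ has the same value for all of these $s$.

Suppose that $Q^k_{\ell_{s_0}}$ is degenerate for some $k$ and some $s_0 > 0$. For every nonzero $y$ in its radical, Lemma~\ref{lem:kernel}, applied to the ample class $s_0 h$, gives
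$$\frac{d}{ds} Q^k_{\ell_s}(y) \Big|_{s = s_0} = (d - 2k)\, (-1)^k \deg_B(h \ell_{s_0}^{d-2k-1} y^2) > 0.$$
By Lemma~\ref{lem:crossing}, the signature is different on the two sides of $s_0$, a contradiction. So every $\ell_s$ satisfies Hard Lefschetz, and by the claim $\ell_1 = h + \zeta$ polarizes $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sort}, a sequence of edge subdivisions leads from $\Sigma$ to a sorted fan. Each fan in the sequence is projective, simplicial, and adapted to $\M$, and has the same value of $d$. The theorem holds for the last fan by Proposition~\ref{prop:sorted}, and hence for $\Sigma$ by repeated use of Proposition~\ref{prop:descent}. This completes the induction.
\end{proof}

\medskip

The argument also proves the more general \cite[Theorem 3.9]{LP}. A \emph{Lefschetz fan} is a simplicial fan, not necessarily complete, whose degree map comes from a positive Minkowski weight, and whose Chow ring has the K\"ahler package with respect to the cone $\K(\Sigma)$ of strictly convex classes, with the same required of all its stars \cite[Definition 1.5]{ADH}. For this extension only, we use two results on such fans. Products of Lefschetz fans are Lefschetz \cite[Lemma 5.27]{ADH}. Among simplicial fans with $\K(\Sigma) \ne \emptyset$, being Lefschetz depends only on the support \cite[Theorem 1.6]{ADH}.

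\begin{theorem}\label{thm:multi}
Let $\Sigma$ be a Lefschetz fan with $\K(\Sigma) \ne \emptyset$. Let $\M_1, \dotsc, \M_\nu$ be matroids of positive ranks $r_1, \dotsc, r_\nu$, each with its own linear forms, and suppose that $\Sigma$ is adapted to each of them. Then
$$B = A(\Sigma)[\zeta_1, \dotsc, \zeta_\nu]/(p_{\M_1}(\zeta_1), \dotsc, p_{\M_\nu}(\zeta_\nu))$$
has the K\"ahler package with respect to $\K(\Sigma) + \sum_j \R_{>0} \zeta_j$, where $\deg_B(a \prod_j \zeta_j^{r_j - 1}) = \deg_\Sigma(a)$.
\end{theorem}

\begin{proof}
The standard facts recalled in Section~\ref{ssec:fans} and Lemma~\ref{lem:edge}(1) hold for these fans, with ``projective'' replaced by ``Lefschetz with $\K(\Sigma) \ne \emptyset$''; see \cite[Section 5]{ADH}. The other statements of Section 2 keep their proofs, and Poincar\'e duality follows by iterating Lemma~\ref{lem:PD}. We induct on $d = n + \sum_j (r_j - 1)$, where $n$ is the top degree of $A(\Sigma)$, and we replace $h + \zeta$ by $h + \eta$, where $\eta = \sum_j a_j \zeta_j$ with all $a_j > 0$. Let $F = \R[\zeta_1, \dotsc, \zeta_\nu]/(\zeta_1^{r_1}, \dotsc, \zeta_\nu^{r_\nu})$, the Chow ring of a product of projective spaces. Three steps change.

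In Lemma~\ref{lem:large}, we have $B_0 = A(\Sigma) \otimes F$. This is the Chow ring of a product of Lefschetz fans, so $h + \eta$ polarizes it.

At the end of the proof of Lemma~\ref{lem:kernel}, we have $y = a \otimes y_0$ in the ideal $A^n(\Sigma) B \cong A^n(\Sigma) \otimes F$, with $0 \ne y_0 \in F^{k-n}$. Then $\ell^{d-2k} y = a \otimes \eta^{d-2k} y_0$. This is nonzero by Hard Lefschetz for $F$, because $0 \le d - 2k \le (d - n) - 2(k - n)$.

For Proposition~\ref{prop:sorted}, we sort the fan with respect to the forms of every $\M_j$. Contracting a non-loop of $\M_j$ shows as before that $q(\zeta_j) \ge 0$ for each $j$, which contradicts $0 = q(\ell) = q(h) + \sum_j a_j q(\zeta_j)$.

The proof of Proposition~\ref{prop:descent} applies as written, with $\ell_s = sh + \eta$.
\end{proof}

\begin{remark}
Larson and Partida observe that $B$ is sometimes the Chow ring of a toric variety on which $\zeta$ is not nef, and that this obstructs the usual inductive strategy \cite[Example 3.11]{LP}. Our induction does not run through all the invariant divisors of that variety. It uses only the classes $x_\rho$ and the one factor $\zeta + \lambda$, and the rings attached to these again come from matroids.
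\end{remark}

\begin{remark}
In \cite[Example 3.12]{LP}, Hard Lefschetz and the Hodge--Riemann relations for the Chow ring of a matroid, with respect to ample classes from the permutohedral variety, are deduced from Theorem~\ref{thm:main}. The other inputs are Poincar\'e duality for that ring and the descent lemma for nef classes. There the deduction is circular, since their proof of the theorem uses \cite{AHK}. The proof of Theorem~\ref{thm:main} given here removes the circularity.
\end{remark}

\end{document}
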